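\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Stable limits in Fisher information]{A short proof of convergence to stable laws in Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Bobkov, Chistyakov and G\"otze on stable limits in relative
Fisher information is derived from Cauchy's inequality and the classical
local limit theorem for densities.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent copies $X_1,X_2,\dots$ of a real random variable,
together with constants $a_n\in\mathbf R$ and $b_n>0$ for which
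\[
Z_n=\frac{X_1+\dots+X_n}{b_n}-a_n
\]
has a non-degenerate weak limit $Z$. We write $Z_n\Rightarrow Z$. The law of
$Z$ is stable, of some index $0<\alpha\le2$. It is said to be
\emph{non-extremal} when either $\alpha=2$, or $\alpha<2$ and its skewness
parameter satisfies $|\beta|<1$. The density $\psi$ of such a law is smooth
and everywhere positive, and the relative Fisher information is
\[
I(Z_n\|Z)=\int_{-\infty}^\infty
\Big(\frac{p_n'(x)}{p_n(x)}-\frac{\psi'(x)}{\psi(x)}\Big)^2p_n(x)\,dx .
\]
Here $p_n$ is the absolutely continuous density of $Z_n$; if there is none,
$I(Z_n\|Z)=\infty$. Our aim is a short proof of the following result.

\begin{theorem}[Bobkov, Chistyakov and G\"otze \cite{BCG1}]\label{main}
Let $Z_n\Rightarrow Z$, where the stable law of $Z$ is non-extremal. For the
convergence $I(Z_n\|Z)\to0$ it is necessary and sufficient that $I(Z_n\|Z)$
be finite for at least one $n$.
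\end{theorem}

The normal case is due to Johnson and Barron \cite{JB}; another proof is given
in \cite[Section 13]{BCG2}. The problem for $\alpha<2$ was raised in \cite{J}.
The main obstacle there is that Stam's inequality \cite{St} bounds the Fisher
information $I(Z_n)$ only by a multiple of $b_n^2/n$, which tends to infinity.

In \cite{BCG1}, the boundedness of $I(Z_n)$ is obtained from a truncation of
the summands, a binomial expansion of $p_n$, estimates of Karamata type for
the truncated characteristic functions, and an inequality for convolutions of
three densities of bounded variation. A second argument, based on bounds for
$p_n''$, uniform moment bounds and a local limit theorem for $p_n'$, then leads
from boundedness to convergence. Uniform bounds on $I(Z_n)$ also appear in
\cite{T} and, for random vectors, in \cite[Lemma 3.3]{CCWX}; both concern
$1<\alpha<2$ and summands in the domain of normal attraction.

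None of these tools is needed below. We show directly that the distances
\begin{equation}\label{Delta}
\Delta_n=\Big\|\frac{p_n'}{\sqrt{p_n}}-\frac{\psi'}{\sqrt\psi}\Big\|_2
\end{equation}
satisfy
\begin{equation}\label{rec}
\Delta_n\le\ep_n\,\big(1+\Delta_{[n/2]}\big),\qquad \ep_n\to0,
\end{equation}
which gives boundedness and convergence at once, for all $0<\alpha\le2$.
To get \eqref{rec}, we write $p_n$ as the convolution of the densities of the
two halves of the sum. By the local limit theorem, the second factor consists
of a slightly lowered stable density and a non-negative remainder of small
mass. The stable part is differentiated explicitly. In the other term the
derivative is put on the first factor, whose Fisher information is then
multiplied by the small mass.

The ingredients have familiar origins. Lemma \ref{CS} is the usual application
of Cauchy's inequality behind Stam's inequality, cf. \cite{Bl} and
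\cite[Proposition 4.1]{BCG1}. The sum is also halved in
\cite[Lemma 6.1]{BCG1}, although there $I(Z_n)$ is assumed to be bounded.
Splitting a density into a regular part and a remainder is an old device in
limit theorems, cf. \cite{P}, and domination arguments for Fisher information
are known in the presence of a Gaussian component, cf. \cite{B,YYYW}. What
appears to be new is Proposition \ref{key} and its use in the recursion
\eqref{rec}.

Section \ref{s2} contains elementary bounds, and Section \ref{s3} the main
estimate. In Section \ref{s4} we collect the classical facts about stable
limits that are used, including a proof of the local limit theorem.
Theorem \ref{main} is proved in Section \ref{s5}.

\section{Elementary bounds for Fisher information}\label{s2}

By a density we always mean a probability density on the line. Integrals and
norms $\|\cdot\|_r$ refer to Lebesgue measure, and $0/0=0$. An absolutely
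continuous density $p$ satisfies $p'=0$ a.e.\ on $\{p=0\}$, since its zeros are
minima. The Fisher information of a random variable $X$ with such a density is
\[
I(X)=I(p)=\int\frac{p'^2}{p},
\]
and $I(X)=\infty$ for all other $X$. Clearly, $I(a+bX)=b^{-2}I(X)$.

If $I(p)<\infty$, then $\|p'\|_1\le\sqrt{I(p)}$ by Cauchy's inequality.
Consequently, $p$ is bounded, its characteristic function is $O(1/|t|)$, and
for any integrable $g$ the convolution $p*g$ is absolutely continuous with
derivative $p'*g$.

\begin{lemma}\label{CS}
Let $u,v$ be densities, and let $g,h$ be integrable functions which vanish
a.e.\ on $\{u=0\}$ and on $\{v=0\}$, respectively. Then, almost everywhere,
\begin{equation}\label{cs1}
\frac{(g*h)^2}{u*v}\le\frac{g^2}{u}*\frac{h^2}{v},
\end{equation}
and therefore
\begin{equation}\label{cs2}
\int\frac{(g*h)^2}{u*v}\le\int\frac{g^2}{u}\,\int\frac{h^2}{v}.
\end{equation}
\end{lemma}

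\begin{proof}
Apply Cauchy's inequality to
\[
(g*h)(x)=\int\frac{g(x-y)\,h(y)}{\sqrt{u(x-y)\,v(y)}}\,
\sqrt{u(x-y)\,v(y)}\;dy. \qedhere
\]
\end{proof}

The choice $g=u'$, $h=v$ gives the well-known bound
\begin{equation}\label{mono}
I(u*v)\le I(u).
\end{equation}

\section{Convolutions of convergent densities}\label{s3}

In the next statement the numbers $I(u_n)$ may grow arbitrarily fast, and no
smoothness is required of $v_n$.

\begin{proposition}\label{key}
Let densities $u_n$ and $v_n$ converge uniformly to densities $u$ and $v$.
Suppose that $I(u_n)<\infty$ for each $n$, and that $v$ is everywhere positive
with $I(v)<\infty$. Then $p_n=u_n*v_n$ and $p=u*v$ satisfy
\[
\Big\|\frac{p_n'}{\sqrt{p_n}}-\frac{p'}{\sqrt p}\Big\|_2
\le\ep_n\big(1+\sqrt{I(u_n)}\,\big)
\]
with some $\ep_n\to0$.
\end{proposition}

\begin{proof}
Put
\[
\delta_n=\sup_x|v_n(x)-v(x)|,\qquad w_n=\max(v-2\delta_n,\,0),\qquad
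q=\frac{v'^2}{v}.
\]
The function $w_n$ is absolutely continuous, with
$w_n'=v'\,1_{\{v>2\delta_n\}}$ a.e. By dominated convergence, $w_n\to v$ and
$w_n'\to v'$ in $L^1$. On the set $\{v>2\delta_n\}$ we have
$v_n\ge v-\delta_n\ge v/2$, so that
\begin{equation}\label{minor}
0\le w_n\le v_n,\qquad \frac{w_n'^2}{v_n}\le2q .
\end{equation}
Write $p_n=u_n*(v_n-w_n)+u_n*w_n$, and differentiate a different factor in each
term:
\[
p_n'=r_n+s_n,\qquad r_n=u_n'*(v_n-w_n),\qquad s_n=u_n*w_n'.
\]
Since $0\le v_n-w_n\le v_n$, the bound \eqref{cs2} gives
\[
\int\frac{r_n^2}{p_n}\le I(u_n)\int\frac{(v_n-w_n)^2}{v_n}
\le I(u_n)\Big(1-\int w_n\Big),
\]
where the last factor tends to zero. By the triangle inequality, it remains to
show that $\int D_n\to0$, where
\[
D_n=\Big(\frac{s_n}{\sqrt{p_n}}-\frac{p'}{\sqrt p}\Big)^2 .
\]

The density $u$ is bounded, being a uniform limit of bounded functions. Hence
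the inequality $\|g*h\|_\infty\le\|g\|_\infty\|h\|_1$ shows that, uniformly on
the line,
\[
p_n\to p,\qquad s_n\to u*v'=p',\qquad u_n*q\to u*q .
\]
As $p>0$, it follows that $D_n\to0$ pointwise. Moreover, \eqref{cs1} and
\eqref{minor} yield $s_n^2/p_n\le2\,u_n*q$ and $p'^2/p\le u*q$, whence
\[
D_n\le H_n:=4\,u_n*q+2\,u*q .
\]
Each $H_n$ has integral $6I(v)$, and so has the pointwise limit $6\,u*q$.
Fatou's lemma, applied to $H_n-D_n\ge0$, now gives
$6I(v)\le6I(v)-\limsup_n\int D_n$, as required.
\end{proof}

\section{Stable limits and the local limit theorem}\label{s4}

From now on $Z_n\Rightarrow Z$, where $Z$ has a non-extremal stable law of
index $\alpha$, and $\rho=\psi'/\psi$. We rely on the following textbook facts,
cf. \cite[Chapter 2]{IL} and \cite[Chapter 2]{Z}.

\begin{itemize}
\item[(a)] The characteristic function $f$ of $Z$ satisfies
$|f(t)|=e^{-c|t|^\alpha}$ with some $c>0$. In particular, $\psi$ is smooth and
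vanishes at infinity.
\item[(b)] $b_n=n^{1/\alpha}L(n)$ with a slowly varying function $L$. We only
use the consequence that $b_k/b_n\to2^{-1/\alpha}$ when $n\to\infty$ and
$k/n\to1/2$.
\item[(c)] The density $\psi$ is positive. The function $\rho$ is bounded if
$\alpha<2$ (see also Remark \ref{score}), and affine if $\alpha=2$. In both
cases $I(Z)=\E\rho(Z)^2<\infty$.
\end{itemize}

The only place where the normal law needs separate attention is the next
lemma.

\begin{lemma}\label{hyp}
If $I(Z_m\|Z)<\infty$ for some $m$, then $I(Z_n)<\infty$ for all $n\ge2m$, and
\begin{equation}\label{mom}
\E\rho(Z_n)^2\to\E\rho(Z)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha<2$, then $\rho$ is bounded and continuous. This gives \eqref{mom},
as well as $\sqrt{I(Z_m)}\le\sqrt{I(Z_m\|Z)}+\|\rho\|_\infty<\infty$.

If $\alpha=2$, an affine change of variable makes $Z$ standard normal, so that
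$\rho(x)=-x$. For any $R>0$, integration by parts gives
$\int_{-R}^R xp_m'(x)\,dx\ge-1$. Expanding the square, we get
\[
I(Z_m\|Z)\ge\int_{-R}^R\Big(\frac{p_m'(x)^2}{p_m(x)}+x^2p_m(x)\Big)\,dx-2 .
\]
Thus $I(Z_m)$ and $\E Z_m^2$ are finite, and hence so is $\E X_1^2$. By the
central limit theorem and the convergence of types theorem, $\E Z_n\to0$ and
$\operatorname{Var}Z_n\to1$, which proves \eqref{mom}.

In either case, any sum of at least $m$ of the $X_j$ has a density. For
$n\ge2m$, apply \eqref{mono} to the sums of the first $m$ and of the last
$n-m$ summands.
\end{proof}

We also need a case of Gnedenko's local limit theorem, cf.
\cite[Chapter 4]{IL}. A short proof is included to keep the argument
self-contained.

\begin{proposition}\label{llt}
If $I(Z_n)<\infty$ for all $n\ge n_0$, then $p_n\to\psi$ uniformly.
\end{proposition}

\begin{proof}
The characteristic function $f_n$ of $Z_n$ has modulus
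$|\E e^{itX_1/b_n}|^n$, so
\begin{equation}\label{half}
|f_n(t)|\le|f_k(tb_k/b_n)|^2,\qquad k=[n/2].
\end{equation}
By (b), there is $T>1$ such that $b_k/b_n\ge1/T$ for all $n\ge2$. We claim
that, for some $\gamma>0$,
\begin{equation}\label{decay}
|f_n(t)|\le|t|^{-\gamma}\qquad(|t|\ge T,\ n\ge n_0).
\end{equation}
Each single $n\ge n_0$ admits such an exponent, because $|f_n|$ is continuous,
smaller than $1$ off the origin, and $O(1/|t|)$. In addition,
$|f_n|\to|f|<1$ uniformly on $T\le|t|\le T^2$. Hence one $\gamma$ serves all
pairs $(n,t)$ in \eqref{decay} with $n<2n_0$ or $|t|\le T^2$. For the remaining
pairs, \eqref{half} and induction on $n$ give
$|f_n(t)|\le(|t|/T)^{-2\gamma}\le|t|^{-\gamma}$, proving the claim.

Fix $j$ with $2^j\gamma>1$. Using \eqref{half} $j$ times and then
\eqref{decay}, we obtain
\[
|f_n(t)|\le(|t|/T^j)^{-2^j\gamma}\qquad(|t|\ge T^{j+1},\ n\ge2^jn_0).
\]
So $\|f_n-f\|_1\to0$ by dominated convergence, and Fourier inversion finishes
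the proof.
\end{proof}

\section{The recursion. Proof of Theorem \ref{main}}\label{s5}

Necessity is obvious. Suppose that $I(Z_m\|Z)<\infty$, and put $n_0=2m$. By
Lemma \ref{hyp}, the numbers $I(Z_n)$, and with them the distances $\Delta_n$
in \eqref{Delta}, are finite for $n\ge n_0$. By Proposition \ref{llt},
$p_n\to\psi$ uniformly.

For $n\ge2n_0$, let $k=[n/2]$ and $l=n-k$. Separating the first $k$ summands
from the others, write
\[
Z_n=U_n+V_n,\qquad U_n=\frac{b_k}{b_n}\,Z_k+d_n,\qquad
V_n=\frac{b_l}{b_n}\,\widetilde Z_l,
\]
where $\widetilde Z_l$ is a copy of $Z_l$ independent of $Z_k$, and $d_n$ is a
constant. By (b), both ratios tend to $\lambda=2^{-1/\alpha}$. Thus $Z_n-d_n$
converges weakly, as does $Z_n$, and so $d_n$ has a finite limit $d$.

Since $p_n\to\psi$ uniformly, and $\psi$ is continuous and vanishes at
infinity, the densities $u_n,v_n$ of $U_n,V_n$ converge uniformly to the
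densities $u,v$ of $\lambda Z+d$ and $\lambda Z$. Passing to the limit in
$p_n=u_n*v_n$, we get $\psi=u*v$. By (c), $v$ is positive and $I(v)<\infty$.
Finally,
\[
\sqrt{I(u_n)}=\frac{b_n}{b_k}\sqrt{I(Z_k)}
\le\frac{b_n}{b_k}\big(\sqrt{I(Z)}+\Delta_k\big)\le C\,(1+\Delta_k)
\]
with a constant $C$ independent of $n$. Proposition \ref{key} therefore gives
the recursion \eqref{rec} for all $n\ge2n_0$.

Choose $N\ge2n_0$ such that $\ep_n\le1/2$ in \eqref{rec} for $n>N$, and let
$M=\max(1,\Delta_{n_0},\dots,\Delta_N)$. By induction, $\Delta_n\le M$ for all
$n\ge n_0$. Using \eqref{rec} once more, we conclude that
$\Delta_n\le\ep_n(1+M)\to0$.

It remains to note that $\psi'/\sqrt\psi=\rho\sqrt\psi$ and
$(\sqrt{p_n}-\sqrt\psi)^2\le|p_n-\psi|$, so that
\[
\sqrt{I(Z_n\|Z)}=\Big\|\frac{p_n'}{\sqrt{p_n}}-\rho\sqrt{p_n}\Big\|_2
\le\Delta_n+\big\|\rho^2p_n-\rho^2\psi\big\|_1^{1/2}.
\]
The non-negative functions $\rho^2p_n$ converge pointwise to $\rho^2\psi$, and
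by \eqref{mom} their integrals converge to $\int\rho^2\psi$. By Scheff\'e's
lemma the last norm tends to zero, and Theorem \ref{main} follows. \qed

\begin{remark}\label{score}
The boundedness of $\rho$ in (c) is usually read off from the asymptotic
expansions of $\psi$ and $\psi'$. It also follows from the unimodality of stable
laws \cite{Y} and the leading term alone,
\[
\psi(x)\sim c_\pm|x|^{-1-\alpha}\qquad(x\to\pm\infty),
\]
where $c_\pm>0$ for $\alpha<2$, $|\beta|<1$. Indeed, these two properties imply
$\psi>0$. By stability, $\psi=\varphi*\varphi$, where $\varphi$ is the density
of an affine image of $Z$, and $\|\varphi'\|_1=2\|\varphi\|_\infty$ by
unimodality. Splitting the integral $(\varphi'*\varphi)(x)$ at $x/2$ and
integrating by parts in one half, we get
\[
\psi'(x)=2\int_{-\infty}^{x/2}\varphi'(y)\,\varphi(x-y)\,dy-\varphi(x/2)^2 .
\]
Hence $|\psi'(x)|\le5\|\varphi\|_\infty\sup_{y\ge x/2}\varphi(y)=O(\psi(x))$ as
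$x\to\infty$. For the left tail, replace $Z$ by $-Z$.
\end{remark}

\end{document}
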